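\documentclass[showpacs,amsmath,amssymb,aps,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\catcode`@=11 \@addtoreset{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}
\title{Light rings and bending of light to all orders in the Tomimatsu-Sato family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equatorial light rays in the Tomimatsu-Sato (TS) space-times for every real deformation parameter $\delta\geq1$ and every angular momentum $|J|<M^2$. We prove that an unstable light ring exists for each sense of revolution, and we derive the weak deflection series to all orders in $M/b$. For retrograde rays its coefficients are positive and increase with $\delta$, so that the Kerr black hole (BH) is the weakest lens of the family, and the series converges exactly down to the critical impact parameter. For both senses it converges whenever $b>7M$, with an error bound independent of $\delta$ and $J$. The constant $7$ is optimal.
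\end{abstract}

\pacs{04.20.-q, 04.20.Jb, 98.62.Sb}
\keywords{Null geodesic, Tomimatsu-Sato metric, Kerr metric, light ring, weak lensing, strong lensing.}

\maketitle

\section{Introduction}
The bending of light offers a way to tell a Kerr BH from another object with the same mass and spin. Among exact vacuum solutions, a natural test case is the family found by Tomimatsu and Sato \cite{TS72,TS73}. It is labelled by a parameter $\delta$, contains the Kerr metric for $\delta=1$, and has a larger quadrupole moment for $\delta>1$. It was extended to all positive integers $\delta$ in \cite{YH} and to real $\delta$ by Cosgrove \cite{Cosgrove}, who reduced the field equations to ordinary differential equations (see also \cite{Dale}, and \cite{SM} for recent work on the link with Painlev\'e VI). The metric functions are rational for integer $\delta$, with degrees growing like $\delta^2$, and in general transcendental otherwise.

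For BHs the equatorial deflection angle is well understood. The Kerr angle is known to all orders \cite{Barlow,Damgaard,BDG}, and resummations exist for the Schwarzschild-Tangherlini metric \cite{BD}. For a general stationary axisymmetric metric, \cite{Jia,HuangJia} give algorithms producing any prescribed number of terms of the weak deflection series. The strong deflection limit \cite{Bozza} has been formulated at the same level of generality \cite{Duan,Igata}. These general methods take the metric functions as input and, in the strong field, presuppose an unstable circular null orbit, or light ring. They do not say how far the weak field series of a given metric converges.

Much less is known about the TS family. In the static case the light ring is explicit \cite{Boshkayev}, and lensing was discussed in \cite{CT,IgataStatic}. In the rotating case the lensing results known to us concern $\delta=2$. Bose and Wang \cite{BW} considered the second order deflection, and Bambi and Yoshida \cite{Bambi} computed shadows numerically. Batic, Chanda and Guha \cite{BCG} corrected the formula of \cite{BW}, carried it to third order, and located the light ring perturbatively in the spin. The study of light rings was proposed again in \cite{Batic}. The topological existence theorem of \cite{CH} does not settle it, since it assumes a regular horizon, whereas the $\delta=2$ metric has a naked ring singularity \cite{KH}.

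Here we treat the whole family at once. We use units $c=G_N=M=1$, take the impact parameter $b$ to be positive, and set $q=-J/M^2$. Thus \emph{$q>0$ describes retrograde rays and $q<0$ prograde rays}. Source and observer are at infinity. For every real $\delta\geq1$ and $|q|<1$ we prove the following.
\begin{enumerate}
\item[(i)] There is a nondegenerate, radially unstable light ring, whose impact parameter $b_c=b_c(q)$ satisfies $2<b_c\leq7$. The deflection angle obeys $\Delta\varphi=-\bar a\ln(b-b_c)+\bar b+o(1)$ as $b\downarrow b_c$, with $\bar a,\bar b$ given by (\ref{sdl}).
\item[(ii)] For $b>b_c(|q|)$ one has $\Delta\varphi=\sum_{n\geq1}c_nb^{-n}$, with $c_n$ given by (\ref{cn}). For $b>7$ the error after $j$ terms is at most $2(7/b)^{j+1}/(1-7/b)$.
\item[(iii)] For $q\geq0$ all $c_n$ are positive, and those with $n\geq3$ increase strictly with $\delta$. They lie between the coefficients of the Kerr BH with the same spin and those of the extreme Kerr BH.
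\item[(iv)] For $q\geq0$ one has $c_n\sim\bar a\,b_c^{\,n}/n$, so the series converges if and only if $b>b_c$. The same holds for $-q_0<q<0$, where $q_0>0$ does not depend on $\delta$.
\end{enumerate}
To our knowledge these statements are new for rotating TS metrics, already for $\delta=2$. For faster prograde rotation we only confine the convergence threshold to the interval $[b_c(q),b_c(|q|)]$.

The paper is organised as follows. Section II reduces the equatorial geometry to three first order equations. Section III establishes (i)--(iv) and compares the outcome with the known cases $\delta=1,2$. Section IV contains our conclusions.

\section{Preliminaries: The TS family on the equatorial plane}
The line element is
\begin{equation}
ds^2=f(dt-\omega\,d\varphi)^2-\frac1f\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],
\end{equation}
and prolate spheroidal coordinates are defined by
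\begin{equation}
\rho=\sigma\sqrt{(x^2-1)(1-y^2)},\quad z=\sigma xy,\quad \sigma=\frac p\delta,\quad p=\sqrt{1-q^2}.
\end{equation}
Let $\mathcal E=f+i\chi$ be the Ernst potential, with $\omega_\rho=-\rho\chi_z/f^2$ and $\omega_z=\rho\chi_\rho/f^2$, where coordinate subscripts denote derivatives. In vacuum \cite{Ernst},
\begin{equation}\label{ernst}
f\left\{[(x^2-1)\mathcal E_x]_x+[(1-y^2)\mathcal E_y]_y\right\}=(x^2-1)\mathcal E_x^2+(1-y^2)\mathcal E_y^2,\qquad
\gamma_\rho=\frac{\rho}{4f^2}\left(|\mathcal E_\rho|^2-|\mathcal E_z|^2\right).
\end{equation}
The TS metrics and their continuation to real $\delta$ are the solutions that are regular at infinity, are symmetric under $y\to-y$, behave like $f\simeq1-2/(\sigma x)$ and $\chi\simeq2qy/(\sigma x)^2$, and satisfy
\begin{equation}\label{rule}
{\rm Re}\left(\mathcal E_x\overline{\mathcal E}_y\right)=0
\end{equation}
\cite{TS73,Cosgrove}. Condition (\ref{rule}) says that $\gamma$ depends only on $\tau=(1-y^2)/(x^2-1)$. We need a first order form of the ordinary differential equation of \cite{Cosgrove,Dale}, which we derive for completeness.

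By (\ref{rule}) there are real functions $X,Y,\vartheta$ such that
\begin{equation}
\frac{\mathcal E_x}{2f}=\frac{Xe^{i\vartheta}}{x^2-1},\qquad
\frac{\mathcal E_y}{2f}=\frac{iYe^{i\vartheta}}{1-y^2},
\end{equation}
with $\vartheta=0$ on the equator. Put $\alpha_1=\vartheta_x-\chi_x/f$ and $\alpha_2=\vartheta_y-\chi_y/f$. The real and imaginary parts of $\mathcal E_{xy}=\mathcal E_{yx}$ and of the Ernst equation, together with the definition of $\alpha_1,\alpha_2$, give
\begin{equation}\label{frame}
\tau X_y=-Y\alpha_1,\quad Y_x=\tau X\alpha_2,\quad X_x=Y\alpha_2,\quad Y_y=-X\alpha_1,\quad
\partial_x\alpha_2-\partial_y\alpha_1=\frac{4XY}{(x^2-1)(1-y^2)}.
\end{equation}
The first four relations imply $d(Y^2)=\tau\,d(X^2)$, so $X$ and $Y$ depend on $\tau$ alone. Let a prime denote $d/d\tau$ and define $Z=(1+\tau)Y'/X$. Then $\alpha_1=2yZ/(x^2-y^2)$ and $\alpha_2=-2xZ/(x^2-y^2)$, whose curl is $4Z'/(x^2-1)^2$. Hence
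\begin{equation}\label{top}
X'=\frac{YZ}{\tau(1+\tau)},\quad Y'=\frac{XZ}{1+\tau},\quad Z'=\frac{XY}{\tau},\qquad X^2+Y^2-Z^2=\delta^2.
\end{equation}
The behaviour at infinity fixes $(X,Y,Z)=(1/\sigma,0,q/\sigma)$ at $\tau=0$, and thereby the value of the first integral. Reversing $q$ reverses $Y$, $Z$ and $\omega$, and leaves $X$, $f$ and $\gamma$ unchanged.

From now on $y=0$, so that $\tau=\sigma^2/\rho^2$. We introduce
\begin{equation}
\eta=\ln\rho,\quad u=\frac1\rho,\quad \varepsilon=\frac1{\sqrt{\rho^2+\sigma^2}},\quad v=\varepsilon^2,\quad T=\rho\varepsilon=\sqrt{1-\sigma^2v},\quad m=\sigma X,\quad N=\sigma Z,
\end{equation}
and note that $d\eta=-d\varepsilon/(\varepsilon T^2)$. System (\ref{top}) becomes
\begin{equation}\label{vsys}
v\,m_v=NY,\qquad T^2Y_v=mN,\qquad vT^2N_v=mY,\qquad (m,Y,N)|_{v=0}=(1,0,q).
\end{equation}
With $U=-\ln f$ and $R=\rho/f$, the metric functions follow from
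\begin{equation}\label{metric}
U_\eta=-A,\qquad \omega_\eta=-RC,\qquad \gamma_\eta=\frac{A^2-C^2}{4},\qquad A=2\varepsilon m,\qquad C=2TY,
\end{equation}
and $U,\omega,\gamma$ vanish at infinity. These equations make sense on the whole half disc $\sigma\geq0$, $\sigma^2+q^2\leq1$, which is the closure of our parameter range.

For two power series we write $F_1\succeq F_2$ if $F_1-F_2$ has no negative coefficient. Let $q\geq0$. Since $T^{-2}\succeq1$, solving (\ref{vsys}) order by order gives $m\succeq1$ and $Y,N\succeq0$. As $Y/v$ is the mean of $mN/T^2$ over $[0,v]$, both $m$ and $N$ are majorised by the solution of $S_v=S^3/T^4$, $S(0)=1$. The series therefore converge near $v=0$. The same observation and Gronwall's inequality show that (\ref{vsys}) has no other bounded solution.

In terms of $\zeta=u^2$, the system reads
\begin{equation}\label{int}
m=1+\int_0^\zeta\frac{NY\,d\zeta}{\zeta(1+\sigma^2\zeta)},\qquad
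Y=\int_0^\zeta\frac{mN\,d\zeta}{1+\sigma^2\zeta},\qquad
N=q+\int_0^\zeta\frac{mY\,d\zeta}{\zeta}.
\end{equation}
The Kerr solution, $\sigma=p$, is $m=1/(1-q^2\zeta)$, $Y=q\zeta m$, $N=q(1+\sigma^2\zeta)m$. For $q\geq0$ the Picard iterates of (\ref{int}), started from zero, increase to the solution, and they grow when $\sigma$ is lowered. Thus $m\geq1/(1-q^2\zeta)$ for $\delta\geq1$. Consequently, for $q\neq0$, the solution blows up at some radius $\rho_e\geq|q|$.

Finally, a light ray with unit energy, angular momentum $b$ and affine parameter $\lambda$ satisfies $\varphi_\lambda=f(b-\omega)/\rho^2$ and $e^{2\gamma}\rho_\lambda^2=1-f^2(b-\omega)^2/\rho^2$. Set
\begin{equation}
B=\omega+R,\qquad g=e^{2\gamma}/f.
\end{equation}
The ray turns at the largest root $\rho_0$ of $B(\rho)=b$, and
\begin{equation}\label{angle}
\Delta\varphi=-\pi+2\int_{\rho_0}^\infty\frac{\sqrt g\,[\rho-f(B-b)]}{\sqrt{(B-b)\,[2\rho-f(B-b)]}}\,\frac{d\rho}{\rho}.
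\end{equation}
The light rings are the critical points of $B$.

\section{Light rings and deflection angle}

\subsection{Existence of the light rings}
A prograde ring may lie inside the ergoregion, so we first look for variables that stay regular where $f$ vanishes. Let $\mu=1-T^2$ and $\nu=NT^2/\rho$. From (\ref{vsys}),
\begin{equation}
A_\eta=(\mu-1)A-2\nu C,\quad C_\eta=\mu C-2\nu A,\quad \nu_\eta=(2\mu-1)\nu-\tfrac12AC,\quad \mu_\eta=-2\mu(1-\mu).
\end{equation}
For $P=(A+C)/2$, $Q=(A-C)/2$ and $W=A-\mu+2\nu$, substitution gives
\begin{equation}
(1-2P)_\eta=A(1-2P)+2PW,\quad W_\eta=(2\mu-1-C)W+\mu(1-2P),\quad Q_\eta=(2\mu+W-A)Q-\tfrac12A.
\end{equation}
Since $R_\eta=(1-A)R$, the functions $K=B_\eta=R(1-2P)$, $\Lambda=RW$, $f$ and $V=fQ$ obey
\begin{eqnarray}
K_\eta&=&K+2P\Lambda,\qquad \Lambda_\eta=\mu K+2(\mu-P)\Lambda,\label{KL}\\
f_\eta&=&Pf+V,\qquad\ \ V_\eta=\left(2\mu+W-\tfrac12\right)V-\tfrac12Pf,\label{fV}
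\end{eqnarray}
where
\begin{equation}\label{PW}
P=\frac12\left(1-\frac{fK}{\rho}\right),\qquad W=\frac{f\Lambda}{\rho}.
\end{equation}
This is a closed polynomial system, and $(\ln g)_\eta=-P-VK/\rho$. The equatorial metric has components $g_{tt}=f$, $g_{t\varphi}=\rho-fB$, $g_{\varphi\varphi}=fB^2-2\rho B$ and $g_{\rho\rho}=-g$. It is therefore analytic wherever the solution of (\ref{KL})--(\ref{PW}) is regular. Near infinity $K\simeq\rho>0$, and we have to show that $K$ has a zero.

\subsubsection{Retrograde and static case}
Let $q\geq0$, and let $\varepsilon_*$ be the smaller of $1/\sigma$ and the radius of convergence of $m,Y,N$ in $\varepsilon$. We have $P=\varepsilon m+TY\geq\varepsilon$. If $\varepsilon_*>1/2$, then $P$ reaches $1/2$ at some $\varepsilon_c\leq1/2$.

Otherwise $\varepsilon_*<1/\sigma$, and by Pringsheim's theorem \cite{FS} the solution becomes unbounded as $\varepsilon\uparrow\varepsilon_*$. Since $N$ is bounded when $m$ and $Y$ are, $P\to\infty$. In both cases $K$ has a first zero $\varepsilon_c$, and
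\begin{equation}\label{inside}
\varepsilon_c<\varepsilon_*.
\end{equation}

\subsubsection{Prograde case}
Let $q<0$. For $\delta=1$ one has $B=|q|+r^2/(\rho+|q|)$ with $r=1+\sqrt{\rho^2+p^2}$. This function decreases near $\rho=0$, so $K$ has a zero. Now let $\delta>1$. We use
\begin{equation}\label{h}
P=T(\sqrt\tau X+Y),\quad Q=T(\sqrt\tau X-Y),\quad h:=\tau X^2-Y^2=\frac{PQ}{T^2},\quad h'=X^2.
\end{equation}

We first cross the ergosurface. If $K$ vanishes somewhere in $\rho>\rho_e$ there is nothing to prove, so suppose that $K>0$ there. In that region $X>0>Y$ and $h>0$. Hence $Q>0$, $0<f<1$ and $0<P<1/2$. The linear system (\ref{KL}) then keeps $K$ and $\Lambda$ bounded up to $\rho_e$. So $W$ is bounded, and (\ref{fV}) keeps $V$ bounded. It follows that $K,\Lambda,f,V$ extend analytically through $\rho_e$.

We must have $f(\rho_e)=0$, for otherwise $X,Y,Z$ would stay bounded. Also $V(\rho_e)\neq0$, because (\ref{fV}) is linear and homogeneous in $(f,V)$. Thus $P(\rho_e)=1/2$ and $Q=(\eta-\eta_e)^{-1}+\mathcal O(1)$. By (\ref{h}), the functions $X,Y,Z$ are meromorphic at $\tau_e=\sigma^2/\rho_e^2$, with
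\begin{equation}\label{pole}
h\simeq-\frac{\tau_e(1+\tau_e)}{\tau-\tau_e},\qquad X^2\simeq\frac{\tau_e(1+\tau_e)}{(\tau-\tau_e)^2},\qquad \frac{Y^2}{X^2}\to\tau_e.
\end{equation}
Immediately beyond $\tau_e$, the functions $f$, $X$ and $h$ are negative. If $K(\rho_e)=0$ we are done, so assume $K(\rho_e)>0$.

The key quantity is
\begin{equation}
D=\tau(1+\tau)X^2-h(h+1),
\end{equation}
which vanishes identically for Kerr. By (\ref{top}), $D'=2X[YZ-X(h-\tau)]$. Solving for $YZ$, squaring, and inserting $Y^2=\tau X^2-h$ and $Z^2=(1+\tau)X^2-h-\delta^2$ yields
\begin{equation}\label{key}
\frac{D'^2}{4X^2}+(h-\tau)D'=(X^2-1)D-(\delta^2-1)Y^2.
\end{equation}
In particular,
\begin{equation}\label{cross}
(h-\tau)D'<0\quad\mbox{at every zero of $D$ where $XY\neq0$.}
\end{equation}
Near $\tau=0$ we have $D=-(\delta^2-1)\tau^2/\sigma^2+\mathcal O(\tau^3)$. On $(0,\tau_e)$ we have $h\geq\tau/\sigma^2>\tau$, so (\ref{cross}) keeps $D$ negative there.

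By (\ref{pole}), the double poles in $D$ cancel at $\tau_e$. If $D$ were regular there, dividing (\ref{key}) by $X^2$ and letting $\tau\to\tau_e$ would give $D(\tau_e)=(\delta^2-1)\tau_e>0$, which is impossible. Hence $D$ has a simple pole, and it is positive just beyond $\tau_e$.

Let $(\tau_e,\tau_1)$ be the largest interval on which $X,Y,Z$ are regular, $K>0$ and $h<0$. On it $f<0$, so $P>1/2$ and $Q<0$. We claim that $X<0$ throughout. Up to a first zero of $X$ we have $XY\neq0$ and $h<\tau$, so (\ref{cross}) keeps $D$ positive. At that zero, however, $h=-Y^2=-\delta^2-Z^2<-1$, and hence $D=-h(h+1)<0$. This proves the claim.

Suppose that $\tau_1=\infty$. Then $2TY=P-Q>1/2$, so $Y>0$ and $Y\to\infty$. Thus $Y'=XZ/(1+\tau)$ is positive somewhere, and $Z<0$ at that point. Since $Z'=XY/\tau<0$, the function $Z$ stays negative, and so does $X'$. Then $h'=X^2$ is bounded away from zero, which contradicts $h<0$.

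Therefore $\tau_1$ is finite. As $h$ is increasing and negative, $X^2$ is integrable up to $\tau_1$. The equations for $Y$ and $Z$ are linear with integrable coefficients, so $Y$, $Z$ and then $X$ stay bounded. The solution is thus regular at $\tau_1$. If $h(\tau_1)=0$, then $Q=0$ and $2T\sqrt{\tau_1}X=P>0$, contradicting $X\leq0$. The only remaining possibility is $K(\tau_1)=0$. This is the prograde light ring, and $f<0$ between it and $\rho_e$.

\subsubsection{Instability and strong deflection limit}
For either sign of $q$, let $\rho_c$ be the largest zero of $K$ and put $b_c=B(\rho_c)$. At $\rho_c$ we have $K_\eta=\Lambda$. This cannot vanish, because (\ref{KL}) is linear and homogeneous in $(K,\Lambda)$. Hence $\Lambda(\rho_c)>0$. So $B$ has a nondegenerate minimum, and the ring is radially unstable.

By (\ref{KL}), the $\eta$-derivative of $\Lambda\exp[2\int(P-\mu)d\eta]$ is a non-negative multiple of $K$. Therefore $\Lambda>0$ for $\rho\geq\rho_c$, and also below $\rho_c$ as long as $K\leq0$. A next zero of $K$ would require $K_\eta=\Lambda\leq0$. The ring is thus unique in the interval where the solution of (\ref{KL})--(\ref{PW}) is regular.

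Moreover, $P>0$ for $\rho\geq\rho_c$, so $(K/\rho)_\eta=2P\Lambda/\rho>0$ and $K<\rho$. Since $B-\rho\to2$ at infinity,
\begin{equation}\label{lower}
b_c>2+\rho_c.
\end{equation}

For $b\geq b_c$, the factor $2\rho-f(B-b)$ in (\ref{angle}) is positive along the ray. This is clear where $f\leq0$. Where $f>0$ it equals $\rho+f(b-\omega)$, and $\omega<b$: indeed $\omega\leq0$ if $q\leq0$, while $\omega\leq\omega(\rho_0)<b$ if $q>0$.

Now set $B=b/w$ and $\Pi=fB/\rho$ in (\ref{angle}). This gives
\begin{equation}
\Delta\varphi+\pi=2\int_0^1\frac{\sqrt{g\rho B}}{K}\,\frac{\Pi+(1-\Pi)/w}{\sqrt{2-(1-w)\Pi}}\,\frac{dw}{\sqrt{1-w}}.
\end{equation}
Both $\sqrt{g\rho B}/K$ and $\Pi$ are analytic in $1/B=w/b$ on $[0,1/b_c)$, and $\Pi=1$ at $w=0$. Hence \emph{$\Delta\varphi$ is real analytic for $b>b_c$}.

To approach $b_c$, we separate the divergent part in the usual way \cite{Bozza,Duan,Igata}. With $\beta=\sqrt{B-b_c}$ and $\kappa^2=b-b_c$,
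\begin{equation}
\Delta\varphi+\pi=2\int_\kappa^\infty\frac{H(\beta,\kappa^2)\,d\beta}{\sqrt{\beta^2-\kappa^2}},\qquad
H=\frac{\sqrt g\,[\rho-f(\beta^2-\kappa^2)]}{\sqrt{2\rho-f(\beta^2-\kappa^2)}}\,\frac{d\eta}{d\beta}.
\end{equation}
The function $H$ is smooth near $(0,0)$, because the minimum of $B$ is nondegenerate, and it is $\mathcal O(\beta^{-2})$ at infinity. Subtract $\bar a=H(0,0)$ on $\beta<1$. The subtracted term integrates to $2\bar a\,{\rm arcosh}(1/\kappa)$. What is left of $H$ is $\mathcal O(\beta)$ for $\kappa\leq\beta\leq1$, so its integral converges as $\kappa\to0$. We obtain
\begin{eqnarray}
\Delta\varphi&=&-\bar a\ln(b-b_c)+\bar b+o(1),\nonumber\\
\bar a&=&\left.\sqrt{\frac{g\rho}{\Lambda}}\,\right|_{\rho_c},\qquad
\bar b=\bar a\ln4-\pi+2\int_0^\infty\left[H(\beta,0)-\bar a\,{\bf 1}_{\beta<1}\right]\frac{d\beta}{\beta}.\label{sdl}
\end{eqnarray}
For Schwarzschild, $\rho_c=\sqrt3$, $g=9/4$ and $\Lambda=9\sqrt3/4$, which gives the familiar value $\bar a=1$.

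\subsection{Weak deflection to all orders}
Near infinity we may use $\xi=1/R$ as a coordinate, with $d\eta=-d\xi/[\xi(1-A)]$. We combine a change of variable of the kind used in \cite{HuangJia} with Lagrange inversion; related coefficient formulae for Kerr appear in \cite{Damgaard}. Put $w=\xi(b-\omega)$ and $F=e^\gamma/(1-A)$. For large $b$, (\ref{angle}) becomes
\begin{equation}
\Delta\varphi+\pi=2\int_0^1F\,\frac w\xi\frac{d\xi}{dw}\,\frac{dw}{\sqrt{1-w^2}}.
\end{equation}
Let $[\xi^k]$ extract the coefficient of $\xi^k$. The Lagrange-B\"urmann formula \cite{FS} gives
\begin{equation}
F\,\frac w\xi\frac{d\xi}{dw}=\sum_{k\geq0}w^k\,[\xi^k]\,F\,(b-\omega)^{-k},
\end{equation}
uniformly for $|w|\leq1$ and large $|b|$. Integrating and expanding in $1/b$, we find $\Delta\varphi=\sum_{n\geq1}c_nb^{-n}$ for large $b$, where
\begin{equation}\label{cnxi}
c_n=\sum_{k=1}^nI_k\binom{n-1}{k-1}[\xi^k]\,F\omega^{n-k},\qquad
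I_k=2\int_0^{\pi/2}\cos^k\theta\,d\theta=\sqrt\pi\,\frac{\Gamma\left(\frac{k+1}2\right)}{\Gamma\left(\frac k2+1\right)}.
\end{equation}
Each bracket is the residue of $R^k\omega^{n-k}F\,d\xi/\xi$, and $F\,d\xi/\xi=e^\gamma du/u=e^\gamma d\varepsilon/(\varepsilon T^2)$. Evaluating it in $u$ removes the need for any series inversion:
\begin{equation}\label{cn}
c_n=\sum_{k=\lceil n/2\rceil}^nI_k\binom{n-1}{k-1}[u^k]\,e^{\gamma+kU}\omega^{n-k}.
\end{equation}
Together with (\ref{vsys}) and (\ref{metric}), this determines $c_n$ as a polynomial in $q$ and $\sigma^2$. Evaluating the residue in $\varepsilon$ and summing over $k$ gives instead
\begin{equation}\label{contour}
c_n=\frac1\pi\int_0^{\pi/2}d\theta\int_{-\pi}^{\pi}d\psi\;\frac{e^\gamma}{T^2}\,R\cos\theta\,(\omega+R\cos\theta)^{n-1},\qquad \varepsilon=|\varepsilon|e^{i\psi},
\end{equation}
on any circle within the disc where $U,\omega,\gamma$ and $1/T$ are analytic.

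It is convenient to measure the departure from Kerr by
\begin{equation}
d=1-q^2-\sigma^2=(1-q^2)(1-\delta^{-2}).
\end{equation}
From (\ref{int}) we get $m=1+q^2u^2+q^2(q^2+3d/4)u^4+\cdots$ and $Y=qu^2+q(q^2+d/2)u^4+\cdots$. Then (\ref{metric}) yields
\begin{eqnarray}
U&=&2u+\left(q^2+\frac{d-1}3\right)u^3+\left[\frac{3q^4}4-\frac{q^2}2+\frac3{20}+\left(\frac{4q^2}5-\frac3{10}\right)d+\frac{3d^2}{20}\right]u^5+\cdots,\nonumber\\
\gamma&=&-\frac{u^2}2-\frac{2q^2-1+d}4u^4+\cdots,\nonumber\\
\omega&=&2qu\left[1+u+\left(\frac{1+q^2}2+\frac d3\right)u^2+\left(q^2+\frac{7d}{12}\right)u^3+\cdots\right].
\end{eqnarray}
Inserting these expansions into (\ref{cn}), we arrive at
\begin{eqnarray}
c_1&=&4,\qquad c_2=\frac{15\pi}4+4q,\qquad c_3=\frac{128}3+10\pi q+4q^2+\frac43d,\nonumber\\
c_4&=&\frac{3465\pi}{64}+192q+\frac{285\pi}{16}q^2+4q^3+\left(\frac{125\pi}{32}+\frac83q\right)d,\label{five}\\
c_5&=&\frac{3584}5+\frac{693\pi}2q+512q^2+27\pi q^3+4q^4+\left(\frac{1256}{15}+\frac{55\pi}4q+\frac{64}{15}q^2\right)d+\frac45d^2.\nonumber
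\end{eqnarray}

\subsection{Positivity and comparison with the Kerr metric}
In this subsection $q\geq0$, $\sigma\geq0$ and $\sigma^2+q^2\leq1$. The Taylor coefficients of $e^\gamma$ are not all positive, so (\ref{cn}) does not reveal the sign of $c_n$. We shall see that the factor $1/(1-A)$ in $F$ compensates for this.

From (\ref{metric}), $U_\varepsilon=2m/T^2\succeq0$ and $\omega_\varepsilon=2Ye^U/\varepsilon^2\succeq0$. Furthermore,
\begin{equation}\label{Phi}
\Phi:=\varepsilon R=Te^U=(1+\sigma\varepsilon)\exp\int_0^\varepsilon\frac{2m-\sigma}{T^2}\,d\varepsilon\succeq1+2\varepsilon.
\end{equation}
Since $\varepsilon=\xi\Phi(\varepsilon)$, we have $\varepsilon\succeq\xi$ as a series in $\xi$. Every inequality $\succeq$ between series in $\varepsilon$ therefore remains true in $\xi$. We also need
\begin{equation}\label{G}
G:=\frac{T^2}{1-A}=1+A+\frac{\varepsilon^2(4m^2-\sigma^2)}{1-A}\succeq1+A,\qquad\mbox{whence}\qquad\frac1{1-A}\succeq\frac1{T^2}.
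\end{equation}
Using $A_\eta=-T^2(A+4\varepsilon NY)$, we compute
\begin{equation}\label{logF}
\xi\frac{d\ln F}{d\xi}=GY^2+\frac{G(A+4\varepsilon NY)-A^2/4}{1-A}\succeq A\succeq2\xi.
\end{equation}
Thus $F\succeq e^{2\xi}$ and $\omega\succeq0$ as series in $\xi$, and (\ref{cnxi}) shows that $c_n>0$. As $F$ is even in $q$ and $\omega$ is odd, it also shows that
\begin{equation}\label{dom}
|c_n(-q)|\leq c_n(q).
\end{equation}

Next we vary the parameters. Let a dot denote, at fixed $\rho$, either $-\partial/\partial\sigma^2$ (we then set $\iota=1$) or $\partial/\partial q$ (we then set $\iota=0$). We have $\dot T=\iota vT/2$. Differentiating (\ref{int}) and passing to the variable $v$ gives
\begin{eqnarray}
\dot m&=&\int_0^v(\dot NY+N\dot Y+\iota vNY)\frac{dv}{v},\qquad
\dot Y=\int_0^v(\dot mN+m\dot N+\iota vmN)\frac{dv}{T^2},\nonumber\\
\dot N&=&1-\iota+\int_0^v(\dot mY+m\dot Y)\frac{dv}{vT^2}.
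\end{eqnarray}
By induction on the order, $\dot m,\dot Y,\dot N\succeq0$. Since $A=2uTm$, it follows that $\dot A=2\varepsilon\dot m+\iota\varepsilon^3m\succeq\iota\varepsilon^3$. From (\ref{metric}),
\begin{eqnarray}
\dot U&=&\int_0^\varepsilon\frac{\dot A\,d\varepsilon}{\varepsilon T^2}\succeq0,\qquad
\dot\omega=\int_0^\varepsilon e^U\left(2\dot Y+2Y\dot U+\iota vY\right)\frac{d\varepsilon}{\varepsilon^2}\succeq0,\nonumber\\
\dot\gamma&=&\int_0^\varepsilon\left(2Y\dot Y+\iota vY^2-\frac{A\dot A}{2T^2}\right)\frac{d\varepsilon}{\varepsilon}\succeq-\frac{A\dot A}{1-A}.
\end{eqnarray}
The last step uses (\ref{G}) and the fact that the integration divides each coefficient by a positive integer. Therefore
\begin{equation}
(\ln F)^{\textstyle\cdot}=\dot\gamma+\frac{\dot A}{1-A}\succeq\dot A.
\end{equation}

Let $\partial$ denote the same parameter derivative taken at fixed $\xi$. Because $\xi=ue^{-U}$, any function $\Psi$ satisfies $\partial\Psi=\dot\Psi+\dot U\,\xi\Psi_\xi$. For $\Psi=\ln F$ and $\Psi=\omega$, the added term is $\succeq0$ in $\xi$. Hence $\partial F\succeq\iota\xi^3F$ and $\partial\omega\succeq0$, and (\ref{cnxi}) gives
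\begin{equation}\label{mono}
\frac{\partial c_n}{\partial q}\geq0,\qquad \frac{\partial c_n}{\partial\sigma^2}\leq0,
\end{equation}
the second inequality being strict for $n\geq3$. At fixed $q$, raising $\delta$ lowers $\sigma$. Lowering $\sigma$ from $p$ to $0$ and then raising $q$ to $1$, we conclude that
\begin{equation}\label{sandwich}
0<c_n^{\rm Kerr}(q)\leq c_n\leq c_n^{\rm Kerr}(1).
\end{equation}
This proves (iii).

\subsection{Convergence of the weak deflection series}
Let $q\geq0$. By (\ref{inside}), we may take $|\varepsilon|=\varepsilon_c$ in (\ref{contour}). Since $\omega\succeq0$ and $\Phi\succeq1+2\varepsilon$, the triangle inequality gives
\begin{equation}\label{peak}
|\omega+R\cos\theta|<b_c\quad\mbox{unless}\quad\theta=\psi=0.
\end{equation}
At the ring $B_\eta=0$ and $B_{\eta\eta}=\Lambda$. Near the exceptional point we therefore have
\begin{equation}
\ln\frac{\omega+R\cos\theta}{b_c}=-\frac{R\,\theta^2}{2b_c}-\frac{\Lambda\,\psi^2}{2T^4b_c}+\mathcal O\left(|\theta|^3+|\psi|^3\right),
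\end{equation}
where the coefficients are evaluated at $\rho_c$. Laplace's method on the half plane $\theta\geq0$ yields
\begin{equation}\label{large}
c_n\sim\frac1\pi\,\frac{e^\gamma R}{T^2}\,b_c^{\,n-1}\cdot\frac12\sqrt{\frac{2\pi b_c}{nR}}\sqrt{\frac{2\pi T^4b_c}{n\Lambda}}=\bar a\,\frac{b_c^{\,n}}{n},
\end{equation}
with the same $\bar a$ as in (\ref{sdl}). The series thus converges for $b>b_c$ and diverges for $b\leq b_c$. Its sum agrees with $\Delta\varphi$ for large $b$, and both are analytic on $(b_c,\infty)$. They therefore agree on the whole interval.

Let now $q<0$. By (\ref{dom}), the series converges for $b>b_c(|q|)$. Reversing $q$ from $|q|$ to $-|q|$ lowers $B$, so $b_c(q)\leq b_c(|q|)$, and the sum is again $\Delta\varphi$. The series cannot converge at any $b<b_c(q)$, for then $\Delta\varphi$ would remain bounded at $b_c(q)$, against (\ref{sdl}).

For slow prograde rotation the lower of these two thresholds is the true one. At $q=0$ we have $\omega=0$ and $\varepsilon_c=1/2$, and $U$, $\gamma$ and $1/T$ are analytic in $|\varepsilon|<1$ for every $\sigma\in[0,1]$. Moreover, $|B(\varepsilon_ce^{i\psi})|^2$ is even in $\psi$ and attains its maximum only at $\psi=0$, where the maximum is nondegenerate. The metric functions on $|\varepsilon|\leq3/4$ and the simple zero $\varepsilon_c$ depend continuously on $(\sigma,q)$. By compactness of $[0,1]$, there is a $q_0>0$, independent of $\sigma$, such that for $|q|<q_0$ this maximum property persists and $|\omega|<b_c$ on the circle. Now
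\begin{equation}
|\omega+R\cos\theta|\leq|B|\cos\theta+|\omega|(1-\cos\theta),
\end{equation}
so (\ref{peak}) and (\ref{large}) hold for $|q|<q_0$. This proves (iv).

A uniform error estimate follows from the extreme Kerr metric, $\sigma=0$ and $q=1$, for which
\begin{equation}
R=\frac{1+u}{u(1-u)},\qquad\omega=\frac{2u}{1-u},\qquad e^\gamma=\sqrt{1-u^2}.
\end{equation}
On $|u|=1/3$ we have $|R|\leq6$, $|\omega|\leq1$ and $|e^\gamma|\leq\sqrt{10}/3$. Then (\ref{contour}) gives $c_n^{\rm Kerr}(1)\leq4\sqrt{10}\;7^{n-1}<2\cdot7^n$. By (\ref{dom}) and (\ref{sandwich}), the bound $|c_n|<2\cdot7^n$ holds throughout the family. Hence $b_c\leq7$ by (\ref{large}) and, for all $\delta\geq1$ and $|q|<1$,
\begin{equation}\label{error}
\left|\Delta\varphi-\sum_{n=1}^j\frac{c_n}{b^n}\right|\leq\frac{2\,(7/b)^{j+1}}{1-7/b},\qquad b>7.
\end{equation}
Together with (\ref{lower}) and (\ref{sdl}), this completes the proof of (i) and (ii).

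Two consequences deserve mention. First, (\ref{mono}) and (\ref{large}) show that the retrograde $b_c$ is non-decreasing in $\delta$. It is therefore at least the Kerr value $q+6\cos(\frac13\arccos q)$ \cite{Chandra}, which tends to $7$ as $q\to1$. So the threshold $7$ in (\ref{error}) cannot be lowered for any $\delta$. Second, for $q\geq0$ and $b>b_c$, the exact angle increases strictly with $\delta$, and
\begin{equation}\label{compare}
\Delta\varphi(b)-\Delta\varphi^{\rm Kerr}(b)\geq\frac{4(1-q^2)(1-\delta^{-2})}{3b^3}.
\end{equation}
This inequality holds all the way down to the light ring.

\subsection{The cases $\delta=1$ and $\delta=2$}
For $d=0$, the coefficients (\ref{five}) are the known Kerr coefficients \cite{Barlow}, with the spin sign adapted to our convention. For $\delta=2$ we have $d=3(1-q^2)/4$. Substituting $b=B(\rho_0)=\rho_0+2+2(1+q)/\rho_0+\cdots$ into the series gives
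\begin{equation}
\Delta\varphi=\frac4{\rho_0}+\left(\frac{15\pi}4-8+4q\right)\frac1{\rho_0^2}+\left(\frac{155}3-15\pi+(10\pi-24)q+3q^2\right)\frac1{\rho_0^3}+\mathcal O(\rho_0^{-4}).
\end{equation}
This is the third order formula of \cite{BCG}, whose two signs correspond to the two signs of our $q$.

For $\delta=2$ the function $P$ is also explicit. With $\hat\rho=\rho/\sigma$ and $x=\sqrt{1+\hat\rho^2}$,
\begin{equation}
P=\frac{2\hat\rho\,(p\hat\rho^3+q)}{x\,(p^2\hat\rho^4-2pq\hat\rho x^2+q^2)},
\end{equation}
and $Q$ follows by reversing $q$. One verifies this from $P+Q=f_\eta/f$ and $PQ=\gamma_\eta$, using the rational metric functions of \cite{TS72}. For small $q$, the condition $P=1/2$ gives $x_c=4+44q/(5\sqrt{15})+\mathcal O(q^2)$. This agrees with the first order shift found in \cite{BCG}, once the static value $b_c=25\sqrt{15}/18$ is inserted there and the sign of $q$ is reversed.

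\section{Conclusions and outlook}
The equatorial optics of the TS family can be analysed without an explicit form of the metric. For every real $\delta\geq1$ and $|J|<M^2$, each sense of revolution has an unstable light ring with $2M<b_c\leq7M$. The weak lensing formula, previously available for $\delta=2$ to third order, is now a convergent series for all $\delta$, with the uniform error bound (\ref{error}). For retrograde rays the series covers every ray that turns outside the light ring, and its large order behaviour reproduces the strong deflection coefficient. For these rays the Kerr BH bends light less than any other member of the family with the same mass and spin.

We have not determined the exact convergence threshold for prograde rays beyond slow rotation. There the terms of (\ref{cnxi}) alternate in sign and the ring can enter the ergoregion, so a different contour would be needed in (\ref{contour}). It also remains open whether (\ref{compare}) has a prograde counterpart, and how these results extend to rays leaving the equatorial plane.

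\begin{thebibliography}{99}
\bibitem{TS72} A. Tomimatsu and H. Sato, Phys. Rev. Lett. {\bf 29}, 1344 (1972).
\bibitem{TS73} A. Tomimatsu and H. Sato, Prog. Theor. Phys. {\bf 50}, 95 (1973).
\bibitem{YH} M. Yamazaki and S. Hori, Prog. Theor. Phys. {\bf 57}, 696 (1977).
\bibitem{Cosgrove} C. M. Cosgrove, J. Phys. A {\bf 10}, 1481 (1977).
\bibitem{Dale} P. W. Dale, Ph.D. thesis, University of Aston in Birmingham (1976).
\bibitem{SM} A. de Medeiros da Silva and A. R. Melikyan, arXiv:2611.36667.
\bibitem{Barlow} N. S. Barlow, S. J. Weinstein and J. A. Faber, arXiv:1701.05828.
\bibitem{Damgaard} P. H. Damgaard, J. Hoogeveen, A. Luna and J. Vines, arXiv:2208.11028.
\bibitem{BDG} D. Bini, G. Di Russo and A. Geralico, arXiv:2508.12046.
\bibitem{BD} D. Bini and G. Di Russo, arXiv:2607.14802.
\bibitem{Jia} J. Jia, arXiv:2001.02038.
\bibitem{HuangJia} K. Huang and J. Jia, arXiv:2003.08250.
\bibitem{Bozza} V. Bozza, Phys. Rev. D {\bf 66}, 103001 (2002); {\bf 67}, 103006 (2003).
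\bibitem{Duan} Y. Duan, S. Lin and J. Jia, arXiv:2304.07496.
\bibitem{Igata} T. Igata, arXiv:2505.01848.
\bibitem{Boshkayev} K. Boshkayev {\it et al.}, arXiv:1509.03827.
\bibitem{CT} H. Chakrabarty and Y. Tang, arXiv:2204.06807.
\bibitem{IgataStatic} T. Igata, arXiv:2504.07906.
\bibitem{BW} S. K. Bose and M. Y. Wang, Phys. Rev. D {\bf 8}, 361 (1973).
\bibitem{Bambi} C. Bambi and N. Yoshida, arXiv:1004.3149.
\bibitem{BCG} D. Batic, S. Chanda and P. Guha, arXiv:2205.05308.
\bibitem{Batic} D. Batic, arXiv:2302.11888.
\bibitem{CH} P. V. P. Cunha and C. A. R. Herdeiro, Phys. Rev. Lett. {\bf 124}, 181101 (2020).
\bibitem{KH} H. Kodama and W. Hikida, arXiv:gr-qc/0304064.
\bibitem{Ernst} F. J. Ernst, Phys. Rev. {\bf 167}, 1175 (1968).
\bibitem{FS} P. Flajolet and R. Sedgewick, {\it Analytic Combinatorics} (Cambridge University Press, 2009).
\bibitem{Chandra} S. Chandrasekhar, {\it The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
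\end{thebibliography}
\end{document}
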